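\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\epf}{\qed\medskip}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\CM}{C^\infty(M)}
\newcommand{\LWX}{\mathsf{CLWX}}
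\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\half}{\tfrac12}

\begin{document}
\title{QP-structures of arbitrary degree, $\LWX$ algebroids\\ and a Maslov obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge2$ we define $\LWX$ $(n-1)$-algebroids, possibly twisted by a closed $(n+2)$-form, and prove that their groupoid is equivalent to that of twisted QP-manifolds of degree $n$. The untwisted cases $n=2,3$ are Courant algebroids and the $\LWX$ 2-algebroids of Liu and Sheng. We then determine which $n$-shifted symplectic $L_\infty$-algebroids on a smooth manifold $M$ are equivalent to twisted $\LWX$ algebroids. For even $n$ all of them are, which extends the case $n=2$ due to Pym and Safronov. For odd $n$ there is exactly one obstruction, a Maslov class, and all its values occur. If $M$ is compact and $n\equiv3\pmod 4$, the class lies in $KO^1(M)$. We also determine when two twisted $\LWX$ algebroids give equivalent shifted symplectic algebroids.
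\end{abstract}
\tableofcontents

\section{Introduction}

We consider three questions, for an arbitrary integer $n\ge2$.
\begin{itemize}
\item Which structure on a graded vector bundle is equivalent to a QP-structure of degree $n$?
\item Does this structure carry a Lie $n$-algebra, as a Courant algebroid carries a Lie 2-algebra?
\item Does the same structure describe symplectic forms that are closed and nondegenerate only up to homotopy?
\end{itemize}
The first two have a uniform answer. The answer to the third depends on $n$ modulo 4.

By the work of Roytenberg and \v Severa \cite{Roy,Sev}, QP-manifolds of degree 2 are equivalent to Courant algebroids \cite{LWX}. In degree 3, the Q-structures on $T^*[3]A[1]$ were analysed by Ikeda and Uchino \cite{IU} and by Gr\"utzmann \cite{Gru}. Liu and Sheng \cite{LS} proved that each of them yields a $\LWX$ 2-algebroid; the correspondence is stated to be one-to-one in the introduction of \cite{LS2}. They also built a Lie 3-algebra from a $\LWX$ 2-algebroid, extending \cite{RW}, and Dehling \cite{Deh} refined it to a weak Lie 3-algebra. Cueca \cite{Cue} described the Q-structures on $T^*[n]A[1]$ in higher degrees. For $n\ge4$ these manifolds are special, since they have no coordinates of degrees $2,\dots,n-2$.

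The notion of a QP-manifold is not invariant under quasi-isomorphisms. The invariant notion is that of an $n$-shifted symplectic $L_\infty$-algebroid, in the sense of \cite{PTVV,PS}. Pym and Safronov \cite{PS} classified these for $n\le2$. For $n=2$ they found that the form can always be made strictly nondegenerate, and that one obtains the twisted Courant algebroids of Hansen and Strobl \cite{HS}. They remark that strict nondegeneracy is in general impossible for other shifts. We know of no classification for any $n\ge3$.

Our first result treats all QP-manifolds of all degrees $n\ge2$. A $\LWX$ $(n-1)$-algebroid is a graded vector bundle with a pairing, an anchor and a Leibniz$_\infty$ structure on its sections, subject to a symmetry axiom and an invariance axiom. We show that these objects, twisted by a closed form $H\in\Omega^{n+2}(M)$, form a groupoid equivalent to that of $H$-twisted QP-manifolds of degree $n$ (Theorem \ref{thm:equiv}). For $H=0$ they carry an explicit Lie $n$-algebra (Theorem \ref{thm:Lie}).

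Our main result answers the third question. For odd $n$ we attach to an $n$-shifted symplectic algebroid a Maslov class $\kappa\in\mathsf L_n(M)$. We prove that \emph{an $n$-shifted symplectic algebroid is equivalent to a twisted $\LWX$ $(n-1)$-algebroid if and only if $n$ is even or $\kappa=0$} (Theorem \ref{thm:main}). It is equivalent to an ordinary QP-manifold exactly when, in addition, a class in $H^{n+2}(M,\R)$ vanishes. No compactness or constant rank assumption is needed. For compact $M$ the obstruction to strict nondegeneracy is as follows (Proposition \ref{pro:KO}).
\begin{center}
\begin{tabular}{c|c|c}
$n$ even & $n\equiv1 \pmod 4$ & $n\equiv3\pmod 4$\\ \hline
none & $KO^{-1}(M)$ modulo reflections & $KO^1(M)$
\end{tabular}
\end{center}
Every value of $\kappa$ occurs (Theorem \ref{thm:real}). In particular, twisted $\LWX$ 2-algebroids do not exhaust the 3-shifted symplectic algebroids, even over the circle (Example \ref{ex:circle}). The strict model, when it exists, is unique up to a twist by an $(n+1)$-form and a stabilization (Theorem \ref{thm:unique}). We work in the smooth category over a fixed base, and we classify shifted symplectic algebroids up to equivalence. We do not treat their higher automorphisms or the holomorphic and algebraic settings, which \cite{PS} covers for $n\le2$.

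Several ideas come from earlier work. Our brackets are a variant of Voronov's higher derived brackets \cite{Vor} (see also \cite{Uch}), and Theorem \ref{thm:Lie} is deduced from a theorem of Bandiera \cite{Ban}. Lemmas \ref{lem:closure}--\ref{lem:transfer} are versions of results in \cite{PS}, with short proofs included. Section \ref{sec:maslov} uses algebraic surgery and formations in the manner of Ranicki \cite{Ran}, and the link between generating forms and the stable Gauss map found by Giroux and Latour \cite{Gir,Lat} (see also \cite{BL}). For negative shifts, local Darboux theorems are proved in \cite{BG,BBJ}, and a Witt class plays a related role in \cite{BG}.

Section 2 fixes conventions, and Section 3 defines $\LWX$ $(n-1)$-algebroids. Section 4 compares them with QP-manifolds and constructs the Lie $n$-algebra. Section 5 contains the linear algebra of the Maslov class. Section 6 proves the existence, realization and uniqueness theorems.

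\section{Preliminaries}

Throughout, $n\ge2$ and $M$ is a connected smooth manifold. Graded vector bundles are real and of finite total rank. Morphisms between objects over $M$ cover the identity of $M$.

\subsection{Twisted QP-manifolds}

Let $\cM$ be an N-manifold with body $M$ and function algebra $\cA=\bigoplus_{k\ge0}\cA^k$, and put $\cI=\cA^{>0}$. Every graded $\CM$-linear section of $\cI\to\cI/\cI^2$ identifies $\cA$ with $\Sym(\cI/\cI^2)$. Let $\Omega^{p,k}$ be the space of $p$-forms of degree $k$, with signs governed by the total degree $p+k$. We put $\iota_Xdu=Xu$ and $L_X=[\iota_X,d]$. If $Q$ has degree 1, then $\iota_Q$ is even and $L_Q=\iota_Qd-d\iota_Q$. If $\mathsf e$ is the Euler vector field, a closed form $\gamma$ of degree $k>0$ satisfies
\begin{equation}\label{eq:euler}
\gamma=d\big(\tfrac1k\iota_{\mathsf e}\gamma\big),\qquad \iota_{\mathsf e}\gamma\in\cI\,\Omega .
\end{equation}

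A {\bf P-manifold} of degree $n$ is an N-manifold with a symplectic form $\omega\in\Omega^{2,n}$. For $u\in\cA^k$ we put $|u|=k-n$, and we define
$$\iota_{X_u}\omega=(-1)^{|u|-1}du,\qquad \{u,v\}=X_uv .$$
This Poisson bracket is a graded Lie bracket for the grading $|\cdot|$. Nondegeneracy means that $\cI/\cI^2$ vanishes above degree $n$, that the bracket identifies $(\cI/\cI^2)^n$ with $\mathfrak X(M)$, and that it pairs $(\cI/\cI^2)^k$ perfectly with $(\cI/\cI^2)^{n-k}$ for $0<k<n$.

\begin{defi}
Let $H\in\Omega^{n+2}(M)$ be closed. An {\bf $H$-twisted QP-manifold} of degree $n$ is a P-manifold of degree $n$ with a function $\Theta\in\cA^{n+1}$ such that
\begin{equation}\label{eq:master}
\half\{\Theta,\Theta\}=\rho^*H .
\end{equation}
Here $\rho^*:\Omega(M)\to\cA$ is the morphism of $\CM$-algebras with $\rho^*df=\{\Theta,f\}$. For $H=0$ this is a QP-manifold.
\end{defi}

\subsection{Leibniz$_\infty$-algebras}

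Let $W$ be a graded vector space and let $\mu=(\mu_k:W^{\otimes k}\to W)_{k\ge1}$ be a family of maps of degree $|\mu|$. Define an operator on $\bigoplus_{m\ge1}W^{\otimes m}$ by
$$
\hat\mu(a_1,\dots,a_m)=\sum_{k=1}^m\ \sum_{I\sqcup J=\{1,\dots,k-1\}}\varepsilon(I,J)(-1)^{|\mu||a_I|}\big(a_I,\mu(a_J,a_k),a_{k+1},\dots,a_m\big).
$$
Here $a_I$ lists the $a_i$, $i\in I$, in increasing order, and $\varepsilon(I,J)$ is the Koszul sign of the reordering $(a_I,a_J)$. These operators are the coderivations of the cofree Zinbiel coalgebra. Put $\lambda\circ\mu=\lambda\hat\mu$ and $[\lambda,\mu]=\lambda\circ\mu-(-1)^{|\lambda||\mu|}\mu\circ\lambda$. Then $[\lambda,\mu]$ corresponds to the commutator $[\hat\lambda,\hat\mu]$ \cite{AP,Uch}.

A {\bf Leibniz$_\infty$-algebra}, in the shifted convention, is a family $l$ of degree 1 with $l\circ l=0$. If all $l_k$ are graded symmetric and $W$ lies in degrees $-n,\dots,-1$, it is a {\bf Lie $n$-algebra}.

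\subsection{Shifted symplectic algebroids}

An {\bf anchored complex} is a complex $(T,\partial)$ of vector bundles in degrees $\le0$ with $T^0=TM$. Its morphisms are required to be the identity in degree 0. Acyclicity and quasi-isomorphisms are understood fibrewise. In an acyclic complex the cycles form subbundles. Such a complex is therefore contractible, and it splits off whenever it occurs as a subcomplex of subbundles or as a quotient.

A {\bf form} of degree $k$ on $T$ is a family of pairings $\eta:T^i\times T^{-k-i}\to\R$ with $\eta(x,y)=-(-1)^{|x||y|}\eta(y,x)$. Forms constitute a complex under
$$(\delta\eta)(x,y)=\eta(\partial x,y)+(-1)^{|x|}\eta(x,\partial y).$$
Put $\check T^i=(T^{-n-i})^*$ and $\partial\alpha=-(-1)^{|\alpha|}\alpha\circ\partial$. A $\delta$-closed form $\beta$ of degree $n$ gives a chain map $\phi:T\to\check T$, $\phi x=\beta(x,\cdot)$. We call $(T,\beta)$ a {\bf Poincar\'e complex} if $\phi$ is a quasi-isomorphism, and {\bf strict} if $\phi$ is an isomorphism.

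Let $(\cL,Q)$ be an NQ-manifold with body $M$, or equivalently an $L_\infty$-algebroid \cite{BP}. Its {\bf tangent complex} $T_\cL$ is the anchored complex of vector fields modulo $\cI$, with $\partial=[Q,\cdot]$. The dual of $T_\cL/TM$ is $(\cI/\cI^2,Q)$. A {\bf quasi-isomorphism} of NQ-manifolds is a morphism that induces a quasi-isomorphism of tangent complexes. With the usual shift signs, reduction modulo $\cI$ is a surjective chain map from $(\Omega^{2,\bullet},L_Q)$ to the forms on $T_\cL$. We call the image of a 2-form its {\bf linear part}. Put $d_Q=d+L_Q$.

\begin{defi}[\cite{PTVV,PS}]
An {\bf $n$-shifted symplectic algebroid} is an NQ-manifold $\cL$ with a form
$$\varpi=\varpi_2+\dots+\varpi_{n+2},\qquad \varpi_p\in\Omega^{p,n+2-p},\qquad d_Q\varpi=0,$$
such that the linear part of $\varpi_2$ makes $T_\cL$ a Poincar\'e complex. We call $(\cL,\varpi)$ and $(\cL',\varpi')$ {\bf equivalent} if there is a quasi-isomorphism $F:\cL\to\cL'$ with $\varpi-F^*\varpi'\in d_Q\Omega^{\ge2}$.
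\end{defi}

This relation is symmetric by Lemma \ref{lem:transfer}. The component $\varpi_{n+2}$ is a closed form on $M$, and $[\varpi_{n+2}]\in H^{n+2}(M,\R)$ depends only on the equivalence class.

\section{$\LWX$ $(n-1)$-algebroids}

Let $E=E_{-1}\oplus\dots\oplus E_{1-n}$ be a graded vector bundle. A {\bf pairing} on $E$ is a nondegenerate bilinear form $S$ with $S(a,b)=-(-1)^{|a||b|}S(b,a)$ that vanishes unless $|a|+|b|=-n$. An {\bf anchor} is a bundle map $\rho:E_{-1}\to TM$, extended by zero to $E$. It defines $\rho^*:T^*M\to E_{1-n}$ and $\cD=\rho^*d$ by $S(a,\cD f)=\rho(a)f$.

\begin{defi}\label{def:clwx}
Let $H\in\Omega^{n+2}(M)$ be closed. An {\bf $H$-twisted $\LWX$ $(n-1)$-algebroid} consists of $(E,S,\rho)$ as above and $\R$-multilinear maps $l_k:\Gamma(E)^{\otimes k}\to\Gamma(E)$ of degree 1, for $1\le k\le n$, such that:
\begin{itemize}
\item[(i)] $l_k$ is graded symmetric for $k\ge3$, and $l_2(a,b)-(-1)^{|a||b|}l_2(b,a)=\cD S(a,b)$;
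\item[(ii)] for all $k$,
$$S(l_k(a_1,\dots,a_{k-1},a),b)-(-1)^{|a||b|}S(l_k(a_1,\dots,a_{k-1},b),a)=\begin{cases}\rho(a_1)S(a,b),&k=2,\\0,&k\ne2;\end{cases}$$
\item[(iii)] $l\circ l$ vanishes in all arities other than $n+1$, and
$$(l\circ l)(a_1,\dots,a_{n+1})=(-1)^{(n+1)(n+2)/2}\rho^*\big(H(\rho a_1,\dots,\rho a_{n+1},\cdot)\big).$$
\end{itemize}
For $H=0$ we speak of a {\bf $\LWX$ $(n-1)$-algebroid}. Axiom (iii) then says that $\Gamma(E)$ is a Leibniz$_\infty$-algebra.
\end{defi}

\begin{rmk}
For $n=2$ the form $S$ is symmetric and $l_2$ is the only operation. We obtain Courant algebroids and, up to the sign of $H$, their twisted version \cite{HS}.

For $n=3$ and $H=0$ we obtain exactly the $\LWX$ 2-algebroids of \cite[Definition 3.1]{LS}, with all degrees lowered by one. For $x\in\Gamma(E_{-1})$, $u\in\Gamma(E_{-2})$ and $e\in\Gamma(E)$ the dictionary is
$$\partial=l_1,\qquad x\diamond e=l_2(x,e),\qquad u\diamond x=-l_2(u,x),\qquad \Omega=l_3,$$
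and their symmetric pairing of $x$ and $u$ is $S(x,u)$. Our axiom (i) is their axiom (ii) together with the skew-symmetry of $\Omega$. Our axiom (ii) for $k=1,2,3$ gives their axioms (iii), (iv), (v). Our axiom (iii) gives the identities of a Leibniz 2-algebra.
\end{rmk}

A {\bf cyclic tensor} is a homogeneous family $b=(b_k)_{k\ge1}$ of $\CM$-multilinear operations on $\Gamma(E)$ such that $S(b_k(a_1,\dots,a_k),a_{k+1})$ is graded symmetric in all its arguments.

\begin{defi}\label{def:iso}
An {\bf isomorphism} $E\to E'$ of $H$-twisted $\LWX$ $(n-1)$-algebroids is a map $\Phi=g^{\otimes}\circ\exp\hat b$ such that $\Phi\,\hat l=\hat l'\,\Phi$. Here $g:E\to E'$ is an isometry, $g^\otimes$ is its action on tensor powers, and $b$ is a cyclic tensor of degree 0 with $b_1=0$.
\end{defi}

The map $\Phi$ determines $g$ and $b$. The proof of Theorem \ref{thm:equiv} shows that isomorphisms are closed under composition and inversion. For $n=2$ we have $b=0$, and for $n=3$ the tensor $b$ is a 3-form on $E_{-1}$.

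\section{QP-manifolds of degree $n$ and $\LWX$ $(n-1)$-algebroids}

\subsection{The correspondence}

Let $\cM$ be a P-manifold of degree $n$ and put $\fk=\cI^2+\cA^{\ge n}$. For $u\in\fk$ the derivation $\{u,\cdot\}$ preserves $\cI$, hence also $\cI^2$. Since $\cA^{\ge n}$ is closed under the bracket, $\fk$ is a Lie subalgebra.

A {\bf splitting} of $\cM$ is a graded $\CM$-submodule $W\subset\cA$ with
$$\cA=\cA^0\oplus W\oplus\fk,\qquad \{W,W\}\subset\cA^0 .$$
Then $W=\Gamma(E)$, where $E$ is graded by $|\cdot|$, and the bracket is a pairing $S$ on $E$. The subspace $\fh=\cA^0\oplus W$ is a Lie subalgebra in which $\cA^0$ is central. Let $P_0$ and $P$ be the projections onto $\cA^0$ and $W$, and put $\Pi=P_0+P$. Write $\{u;v_1,\dots,v_k\}=\{\cdots\{u,v_1\},\dots,v_k\}$. For $X\in\fk$ define
$$l^X_k(a_1,\dots,a_k)=P\{X;a_1,\dots,a_k\},\qquad a_i\in W .$$

\begin{thm}\label{thm:equiv}
Let $n\ge2$ and let $H\in\Omega^{n+2}(M)$ be closed.
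\begin{itemize}
\item[\rm(a)] Every P-manifold of degree $n$ has a splitting, and every pair $(E,S)$ arises from one.
\item[\rm(b)] For a fixed splitting, the formulas $l=l^\Theta$ and $\rho(a)f=\{\Theta;a,f\}$ give a bijection from the solutions of \eqref{eq:master} to the $H$-twisted $\LWX$ $(n-1)$-algebroid structures on $(E,S)$.
\item[\rm(c)] This construction is an equivalence between the groupoids of $H$-twisted QP-manifolds of degree $n$ and of $H$-twisted $\LWX$ $(n-1)$-algebroids over $M$.
\end{itemize}
\end{thm}

The proof needs three lemmas. Let $\fn=\cI^3\cap\cA^n$. For $B\in\fn$ the operator $\ad_B=\{B,\cdot\}$ kills $\cA^0$ and maps $\cI^r$ into $\cI^{r+1}$. So $\fn$ is a nilpotent Lie algebra, and the maps $e^{\ad_B}$ form a group of Poisson automorphisms.

\begin{lem}\label{lem:split}
Part {\rm(a)} of Theorem \ref{thm:equiv} holds. Moreover:
\begin{itemize}
\item[\rm(1)] any two splittings are related by $e^{\ad_B}$ for a unique $B\in\fn$;
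\item[\rm(2)] a function that commutes with $\fh$ lies in $\cA^0$;
\item[\rm(3)] an isometry $g$ between splittings of two P-manifolds extends to a unique Poisson isomorphism $\tilde g$.
\end{itemize}
\end{lem}
\pf Choose any graded submodule $W$ complementary to $\cA^0\oplus\fk$, and put $S=P_0\{\cdot,\cdot\}$ on $W$. Then $\cA^{<n}\subset\Sym W$, and the bracket is $\CM$-bilinear on $\Sym W$. Let $\{\cdot,\cdot\}_0$ be the $\CM$-bilinear Poisson bracket on $\Sym W$ extending $S$. The operators $\{a,\cdot\}_0$, $a\in W$, are the fibrewise constant vector fields. Hence the $\CM$-multilinear cochains of the abelian Lie algebra $W$ with values in $\Sym W$ form the fibrewise polynomial de Rham complex. The Euler homotopy shows that its cohomology is $\cA^0$, in cochain degree 0. We call this the Poincar\'e lemma.

Write $\{a,b\}=S(a,b)+c_r(a,b)+\cdots$, where $c_r$ takes values in $\Sym^rW$, $r\ge1$, and the dots have higher polynomial weight. The weight $r-1$ part of the Jacobi identity says that $c_r$ is a cocycle. So $c_r(a,b)=\{\tau a,b\}_0+\{a,\tau b\}_0$ for some $\tau:W\to\Sym^{r+1}W$ of degree 0. Replacing $W$ by $(1-\tau)W$ removes $c_r$. Since $\{a,b\}$ has degree at most $n-2$, finitely many steps give a splitting. From now on $W$ is a splitting.

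(1) Another splitting $W'$ is the graph of a map $W\to\Sym^{\ge2}W$. Let $\tau_r$ be its component of lowest weight. The weight $r-1$ part of the condition $\{W',W'\}\subset\cA^0$ says that $\tau_r$ is a cocycle. So $\tau_r=\ad_B$ with $B\in\fn\cap\Sym^{r+1}W$. Replace $W'$ by $e^{-\ad_B}W'$ and iterate. For uniqueness, suppose $e^{\ad_B}W=W$. Then the lowest weight component of $B$ commutes with $W$, so $B=0$.

(2) A function commuting with $\cA^0$ does not depend on the generators of degree $n$, so it lies in $\Sym W$. Now apply the Poincar\'e lemma.

(3) Take local coordinates $x^i$ on $M$ and a homogeneous local frame $e_\alpha$ of $E$ in which $S$ is constant. Choose $p_i\in\cA^n$ with $\{p_i,x^j\}=\delta_i^j$. By the Jacobi identity, $e_\alpha\mapsto\{p_i,e_\alpha\}$ is a cocycle. Subtracting an element of $\Sym W$ from $p_i$, we can therefore arrange $\{p_i,e_\alpha\}=0$. By (2), these conditions determine $p_i$ and imply $\{p_i,p_j\}=0$. Thus $(x^i,e_\alpha)$ has a unique completion to Darboux coordinates, and so has $(x^i,ge_\alpha)$. Hence $g$ has unique local extensions, and these glue.

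Finally, given $(E,S)$, take the Darboux model over each such chart. By (3) the models are uniquely identified on overlaps, so they glue to a P-manifold. \epf

The Jacobi identity and the inclusion $\{\fk,W\}\subset\cI$ give
\begin{align}
\{u;v,w\}-(-1)^{|v||w|}\{u;w,v\}&=\{u,\{v,w\}\},\label{eq:swap}\\
P_0\{u,a\}&=S(Pu,a),\qquad u,v,w\in\cA,\ a\in W.\label{eq:P0}
\end{align}

\begin{lem}\label{lem:faithful}
If $E\ne0$, the map $X\mapsto l^X$ is injective on $\fk$. It restricts to a bijection from the homogeneous elements of $\Sym^{\ge2}W$ to the cyclic tensors.
\end{lem}
\pf If $l^X=0$, then $P_0\{X;a_1,\dots,a_m\}=0$ for all $m\ge0$ and $a_i\in W$, by \eqref{eq:P0}. We show by induction on the degree that any homogeneous $X\in\cA$ with this property is zero. Each $\{X,a\}$ has the same property and smaller degree, so $X$ commutes with $W$. It then commutes with all $S(a,b)$, and locally every function on $M$ has this form. By Lemma \ref{lem:split}(2), $X=P_0X=0$.

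For $X\in\Sym^{k+1}W$ only $l^X_k$ is nonzero, and $S(l^X_k(a_1,\dots,a_k),a_{k+1})=\{X;a_1,\dots,a_{k+1}\}$ is the polarization of the polynomial $X$. This proves the second statement. \epf

Now let $X\in\cA^n$ or $X\in\cA^{n+1}$. Counting degrees gives the following fact.
\begin{itemize}
\item[$(*)$] An iterated bracket of $X$ with one element of $\cA^0$ and $j$ elements of $W$ lies in $\cA^0$ if $j=1$, and vanishes if $j\ge2$.
\end{itemize}
By \eqref{eq:swap} and $(*)$, the operation $l^X_k$ is graded symmetric for $k\ne2$, and
\begin{equation}\label{eq:defect}
l^X_2(a,b)-(-1)^{|a||b|}l^X_2(b,a)=P\{X,S(a,b)\}.
\end{equation}

\begin{lem}\label{lem:bracket}
For homogeneous $X,Y\in\cA^n\oplus\cA^{n+1}$ we have $l^{\{X,Y\}}=[l^X,l^Y]$.
\end{lem}
\pf Repeated use of the Jacobi identity gives
$$\{\{X,Y\};a_1,\dots,a_m\}=\sum_{I\sqcup J=\{1,\dots,m\}}\varepsilon(I,J)(-1)^{|Y||a_I|}\big\{\{X;a_I\},\{Y;a_J\}\big\}.$$
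Since $P$ kills $\{\fk,\fk\}$ and $\{\fh,\fh\}$, we have $P\{u,v\}=P\{u,\Pi v\}+P\{\Pi u,v\}$. Therefore $l^{\{X,Y\}}=R_{X,Y}-(-1)^{|X||Y|}R_{Y,X}$, where
$$R_{X,Y}(a_1,\dots,a_m)=\sum_{I\sqcup J=\{1,\dots,m\}}\varepsilon(I,J)(-1)^{|Y||a_I|}P\big\{X;a_I,\Pi\{Y;a_J\}\big\}.$$
It suffices to prove $R_{X,Y}=l^X\circ l^Y$. The term with $J=\emptyset$ vanishes because $\Pi Y=0$. Put $b=P\{Y;a_1,\dots,a_{m-1}\}$ and write $\Pi=P_0+P$.

By $(*)$, the summand $P_0$ contributes only for $I=\emptyset$. By \eqref{eq:P0}, its contribution is $P\{X,S(b,a_m)\}$.

The summand $P$ contributes the terms $\varepsilon(I,J)(-1)^{|Y||a_I|}l^X(a_I,l^Y(a_J))$. Moving $l^Y(a_J)$, with the Koszul sign, to the left of all $a_i$ with $i>\max J$ turns them into the terms of $l^X\circ l^Y$. This move changes the value only when it exchanges the two arguments of $l^X_2$, that is, when $I=\{m\}$. By \eqref{eq:defect} it then adds $P\{X,S(b,a_m)\}$, which is the contribution of $P_0$. \epf

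\noindent{\bf Proof of Theorem \ref{thm:equiv}.} If $E=0$, then $\cA^{n+1}=0$ and $\fn=0$, and everything follows from Lemma \ref{lem:split}. Assume $E\ne0$.

(b) Let $\Theta\in\cA^{n+1}$ be arbitrary. Applying $\{\Theta,\cdot\}$ to $\{a,f\}=0$ gives $\rho(a)f=S(a,\{\Theta,f\})$. So $\rho$ is an anchor and $\cD f=\{\Theta,f\}$. Axiom (i) is the symmetry property established with \eqref{eq:defect}. Axiom (ii) follows by applying $P_0$ to \eqref{eq:swap} with $u=\{\Theta;a_1,\dots,a_{k-1}\}$, and using \eqref{eq:P0} and $(*)$.

Conversely, let $(\rho,l)$ satisfy (i) and (ii). Patching the local functions $\sum_i(\cD x^i)p_i$ with a partition of unity gives $\Theta_0\in\cA^{n+1}$ with anchor $\rho$. Put $\mu=l-l^{\Theta_0}$. By (i) and (ii), $S(\mu_k(a_1,\dots,a_k),a_{k+1})$ is graded symmetric. It is $\CM$-linear in its last argument, hence in all arguments. So $\mu$ is a cyclic tensor. By Lemma \ref{lem:faithful}, $l=l^\Theta$ for a unique $\Theta$. Since $\Theta-\Theta_0\in\Sym W$, the anchor of $\Theta$ is $\rho$.

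It remains to compare (iii) with \eqref{eq:master}. For $\alpha\in\Omega^k(M)$ and $a\in W$ we have $\{\rho^*\alpha,a\}=(-1)^{k-n+1}\rho^*\iota_{\rho a}\alpha$. Using this for $k=n+2,\dots,2$, we see that (iii) says $l\circ l=l^{\rho^*H}$. By Lemma \ref{lem:bracket}, $l\circ l=l^{\{\Theta,\Theta\}/2}$. So (iii) is equivalent to \eqref{eq:master} by Lemma \ref{lem:faithful}.

(c) Choose a splitting of each P-manifold. By Lemma \ref{lem:split}, every Poisson isomorphism $\varphi:\cA\to\cA'$ is uniquely of the form $\tilde g\,e^{\ad_B}$ with $B\in\fn$. By Lemmas \ref{lem:faithful} and \ref{lem:bracket}, $B\mapsto l^B$ is a Lie algebra isomorphism from $\fn$ onto the cyclic tensors of degree 0 with $b_1=0$. It commutes with isometries. By the Baker--Campbell--Hausdorff formula, $\varphi\mapsto\Phi=g^\otimes\circ\exp\hat l^B$ respects composition. It is a bijection onto the maps of the shape required in Definition \ref{def:iso}. Lemma \ref{lem:bracket} gives $\hat l^{\varphi\Theta}=\Phi\,\hat l^\Theta\,\Phi^{-1}$. Hence $\varphi\Theta=\Theta'$ if and only if $\Phi\,\hat l^\Theta=\hat l^{\Theta'}\Phi$. The functor is thus fully faithful, and it is essentially surjective by (a) and (b). \epf

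\begin{rmk}
The tensors $b$ cannot be left out of Definition \ref{def:iso}. On $T^*[3]T[1]M$ with the standard $\Theta$, a 3-form $B$ gives $e^{\ad_B}\Theta=\Theta-dB$. If $dB\ne0$, these isomorphic QP-manifolds have $l_3=0$ and $l_3\neq0$ respectively.
\end{rmk}

\subsection{Lie $n$-algebras}

Let $\operatorname{sym}$ denote the average over all permutations of the arguments, with Koszul signs.

\begin{thm}\label{thm:Lie}
Let $E$ be a $\LWX$ $(n-1)$-algebroid, and place $\CM$ in degree $-n$. Then $\CM\oplus\Gamma(E)$ is a Lie $n$-algebra whose only nonzero brackets, up to symmetry, are
$$\fl_1(f)=\cD f,\qquad \fl_1(a)=l_1(a),\qquad \fl_2(a,f)=\half\rho(a)f,$$
$$\fl_k(a_1,\dots,a_k)=\operatorname{sym}\Big(l_k(a_1,\dots,a_k)-\frac{k-2}2\,S\big(l_{k-1}(a_1,\dots,a_{k-1}),a_k\big)\Big),\qquad 2\le k\le n+1,$$
where $l_{n+1}=0$.
\end{thm}
\pf We use the following theorem \cite[Theorem 1.1]{Ban}. Let a graded Lie algebra be the direct sum of subalgebras $\fk$ and $\fh$, and let $\Pi$ be the projection onto $\fh$. Let $D$ be a square-zero derivation of degree 1 preserving $\fk$. Then the operations
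$$\fl_k(z_1,\dots,z_k)=\operatorname{sym}\sum_{j=1}^k\binom kjB_{k-j}\big\{\Pi\{Dz_1;z_2,\dots,z_j\};z_{j+1},\dots,z_k\big\}$$
form a shifted $L_\infty$-structure on $\fh$, which models the homotopy fibre of the inclusion of $\fk$. Here $B_0=1$, $B_1=-\half,\dots$ are the Bernoulli numbers.

By Theorem \ref{thm:equiv} we may apply this with $D=\{\Theta,\cdot\}$. Since $\{\{\fh,\fh\},\fh\}=0$, only $j=k$ and $j=k-1$ contribute. The formulas now follow from \eqref{eq:P0} and $(*)$. \epf

\begin{rmk}
For $n=2,3$ we recover, after the degree shift, the algebras of \cite{RW} and \cite{LS}. Liu and Sheng note in \cite[Section 5]{LS} that they found no relation between their Lie 3-algebra and the one considered by Zambon \cite{Zam}. The latter is Getzler's structure \cite{Get} on $\cA^{<n}$, which models the homotopy fibre of $\cA^{\ge n}\to\cA$ \cite{Ban}. The inclusion $\cA^{\ge n}\subset\fk$ therefore induces an $L_\infty$-morphism from Getzler's algebra to that of Theorem \ref{thm:Lie}.
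\end{rmk}

\section{The Maslov class of a Poincar\'e complex}\label{sec:maslov}

\subsection{Lagrangian pairs}

In this subsection $n=2m+1$ and $\epsilon=(-1)^{m+1}$. A map $q:G\to G^*$ is {\bf $\epsilon$-symmetric} if $(qx)(y)=\epsilon(qy)(x)$. For a vector bundle $A$, we give $A\oplus A^*$ the bilinear form $\big((a,\alpha),(a',\alpha')\big)\mapsto\alpha(a')-\epsilon\alpha'(a)$.

A {\bf Lagrangian pair} $(A,\Lambda)$ is a bundle $A$ with a subbundle $\Lambda=\Lambda^\perp$ of $A\oplus A^*$. A pair is {\bf trivial} if it has the form $(V,Z\oplus Z^\circ)$, where $Z^\circ$ is the annihilator of a subbundle $Z\subset V$. The {\bf shears} of $A\oplus A^*$ are the isometries
$$e^B(a,\alpha)=(a,\alpha+Ba),\qquad e^\pi(a,\alpha)=(a+\pi\alpha,\alpha),$$
where $B:A\to A^*$ and $\pi:A^*\to A$ are $\epsilon$-symmetric.

\begin{defi}
$\mathsf L_n(M)$ is the set of Lagrangian pairs modulo the equivalence relation generated by isomorphisms of $A$, shears, and direct sums with trivial pairs. It is a commutative monoid under direct sum.
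\end{defi}

A {\bf generating form} for $(A,\Lambda)$ consists of a bundle $G$, an $\epsilon$-symmetric map $q:G\to G^*$ and a map $r:G\to A^*$, such that $(q,r):G\to G^*\oplus A^*$ is fibrewise injective and
$$\Lambda=\{(a,rx)\ :\ a\in A,\ x\in G,\ qx=r^*a\}.$$

\begin{lem}\label{lem:gen}
If $[A,\Lambda]=0$ in $\mathsf L_n(M)$, then $(A,\Lambda)$ has a generating form.
\end{lem}
\pf A trivial pair has the generating form with $G=Z^\circ$, $q=0$ and $r$ the inclusion. Generating forms can be added and transported along isomorphisms. It remains to treat shears and the removal of a trivial summand.

Let $(G,q,r)$ generate $\Lambda$. Then $(G,q+r^*\pi r,r)$ generates $e^\pi\Lambda$. For $e^B\Lambda$ take $G'=G\oplus A\oplus A^*$ and
$$q'(x,b,\gamma)=\big(qx-r^*b,\ \epsilon(\gamma-rx-Bb),\ b\big),\qquad r'(x,b,\gamma)=\gamma .$$
The map $q'$ is $\epsilon$-symmetric. The equation $q'(x,b,\gamma)=r'^*a$ says that $b=a$, $qx=r^*a$ and $\gamma=rx+Ba$. So $(q',r')$ is injective and generates $e^B\Lambda$.

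Now write $V=Z\oplus Y$. Suppose that $(G,q,r)$, with $r=(r_A,r_Z,r_Y)$, generates $(A\oplus V,\Lambda\oplus Z\oplus Y^*)$. Then $r_Y$ is surjective. Let $q_0$ and $r_0$ be the restrictions of the form $q$ and of $r_A$ to $G_0=\ker r_Y$. If $x\in G_0$ and $q_0x=r_0^*a$, then $qx=r^*(a+y)$ for some $y\in Y$. Hence $(a+y,rx)\in\Lambda\oplus Z\oplus Y^*$, which gives
$$y=0,\qquad r_Zx=0,\qquad (a,r_0x)\in\Lambda .$$
If moreover $a=0$ and $r_0x=0$, then $qx=0$ and $rx=0$, so $x=0$. Conversely, each element of $\Lambda$ comes from some $x\in G$, and this $x$ lies in $G_0$. So $(G_0,q_0,r_0)$ generates $\Lambda$. \epf

The next proposition is of the type of \cite{Gir,Lat}. The same groups occur as the odd $L$-groups of real $C^*$-algebras \cite{LNS}. Let $\mathcal R\subset[M,O]=KO^{-1}(M)$ be the subgroup of classes of orthogonal reflections in subbundles of trivial bundles. Its elements have order at most 2.

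\begin{pro}\label{pro:KO}
Let $M$ be compact. Then $\mathsf L_n(M)\cong[M,U/O]=KO^1(M)$ if $n\equiv3\pmod4$, and $\mathsf L_n(M)\cong[M,O]/\mathcal R$ if $n\equiv1\pmod 4$.
\end{pro}
\pf The Lagrangian Grassmannian of $\R^N\oplus(\R^N)^*$, based at $(\R^N)^*$, is $U(N)/O(N)$ for $\epsilon=1$ and $O(N)$ for $\epsilon=-1$. Embed $A$ in $M\times\R^N$ with complement $V$, and take the stable homotopy class of the Gauss map of $\Lambda\oplus V^*$. This class is well defined because any two embeddings are stably isotopic. It is additive, and it is invariant under shears because they are homotopic to the identity.

For $\epsilon=-1$ the trivial pairs give exactly the elements of $\mathcal R$. For $\epsilon=1$ they give zero: if $B$ is a metric on $Z$, the shears by $B$ and then by $\pi=-B^{-1}$ carry $Z$ to $Z^*$. We thus have a surjective morphism from $\mathsf L_n(M)$ to the stated group. A surjective morphism from a commutative monoid to a group is an isomorphism if only $0$ maps to $0$.

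Let $(A,\Lambda)$ map to $0$. After adding trivial pairs, $\Lambda$ is homotopic to $A^*$. By compactness there are Lagrangian subbundles $A^*=\Lambda_0,\dots,\Lambda_s=\Lambda$ such that consecutive ones have a common Lagrangian complement. Suppose $\Lambda_i=gA^*$, where $g$ is a product of shears. Every Lagrangian complement of $\Lambda_i$ has the form $ge^BA$, and every Lagrangian complement of the latter has the form $ge^Be^\pi A^*$. By induction, $\Lambda$ is obtained from $A^*$ by shears. \epf

\subsection{Strict Poincar\'e complexes}

Let $(T,\beta)$ be a Poincar\'e complex with $n=2m+1$. Put $A=T^{-m}$, so that $A^*=\check T^{-m-1}$, and define
\begin{equation}\label{eq:Lambda}
\begin{aligned}
\Lambda&=\{(a,\alpha)\in A\oplus A^*:\ \partial a=0,\ \phi a=\partial\alpha\}\\
&=\{(\partial x,\phi x+\partial\gamma):\ x\in T^{-m-1},\ \gamma\in\check T^{-m-2}\}.
\end{aligned}
\end{equation}
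The two sets are the cycles and the boundaries of the acyclic cone of $\phi$, so they agree and form a subbundle. The equation $\phi a=\partial\alpha$ says that $\alpha(\partial x)=\epsilon\beta(x,a)$ for all $x$. Hence the first set is the orthogonal of the second, and $\Lambda$ is Lagrangian.

\begin{defi}
The {\bf Maslov class} of $(T,\beta)$ is $\kappa(T,\beta)=[A,\Lambda]\in\mathsf L_n(M)$. The Maslov class $\kappa(\cL,\varpi)$ of a shifted symplectic algebroid is that of its tangent complex.
\end{defi}

\begin{lem}\label{lem:inv}
If $f:T\to T'$ is a quasi-isomorphism and $f^*\beta'$ is cohomologous to $\beta$, then $\kappa(T,\beta)=\kappa(T',\beta')$. If $(T,\beta)$ is strict, then $\kappa(T,\beta)=0$.
\end{lem}
\pf Replacing $\beta$ by $\beta+\delta\eta$ adds $\partial(\eta(a,\cdot))$ to $\phi a$ when $a\in A$ and $\partial a=0$. So it applies to $\Lambda$ the shear $e^B$ with $Ba=\eta(a,\cdot)$. Adding an acyclic complex $K$ with the zero form adds the trivial pair $(K^{-m},Z\oplus Z^\circ)$, where $Z$ is the bundle of cycles.

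Choose an injective chain map from $T/TM$ to an acyclic complex $K$ in negative degrees, for instance to the cone of its identity. Together with $f$ it embeds $T$ in $T'\oplus K$ with acyclic quotient. So $T'\oplus K\cong T\oplus K'$ with $K'$ acyclic. The forms $\beta'\oplus0$ and $\beta\oplus0$ have cohomologous restrictions to the deformation retract $T$, so they are cohomologous. This proves the first claim.

If $\phi$ is invertible, then $\Lambda=e^\pi A^*$ with $\pi=\partial\phi^{-1}$. \epf

\begin{pro}\label{pro:strict}
Let $(T,\beta)$ be a Poincar\'e complex of degree $n\ge2$. Suppose that $n$ is even or $\kappa(T,\beta)=0$. Then there are a strict Poincar\'e complex $(T'',\beta'')$ and a quasi-isomorphism of anchored complexes $g:T''\to T$ such that $g^*\beta$ is cohomologous to $\beta''$.
\end{pro}
\pf We first construct a quasi-isomorphism $j:T\to T''$ with $j^*\beta''=\beta$. Put $k=\lceil n/2\rceil$.

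\emph{Step 1: the outer degrees.} Let $K$ be the acyclic complex freely generated by the graded bundle $\check T^{<-k}$. It consists of this bundle and its formal differentials, so it lies in degrees $\le-k$. Let $\psi:K\to\check T$ be the chain map extending the inclusion. Extend $\beta$ to a closed form $\beta_1$ on $T_1=T\oplus K$ by
$$\beta_1(z,y)=(\psi z)(y)\quad(z\in K,\ y\in T),\qquad \beta_1(K,K)=0 .$$
Then $(T_1,\beta_1)$ is a Poincar\'e complex. For $i<-k$ we have $T_1^{-n-i}=T^{-n-i}$, so $\phi_1$ is surjective in degree $i$. Let $R^i$ be its kernel. Put $R^{-k}=\partial R^{-k-1}$ and $R^i=0$ for $i>-k$.

The complex $R$ is fibrewise acyclic. Indeed, let $x\in R^i$ be a cycle, $i<-k$. As $\phi_1$ is a quasi-isomorphism, $x=\partial y$ for some $y$. Then $\phi_1y$ is a cycle, so $\phi_1y=\phi_1z+\partial\phi_1w$ for some cycle $z$ and some $w$. Thus $y-z-\partial w\in R^{i-1}$ is a primitive of $x$. It follows that $R^{-k}$ has constant rank.

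Since $R\subset\ker\phi_1$, the form $\beta_1$ descends to a form $\beta'$ on $T'=T_1/R$. The map $T\to T'$ is a quasi-isomorphism and pulls $\beta'$ back to $\beta$. The map $\phi'$ is an isomorphism in degrees $<-k$ and, by symmetry, in degrees $>k-n$. By the five lemma, $\phi'$ remains a quasi-isomorphism when we discard all terms outside the degrees $-k,\dots,k-n$. If $n$ is even only one degree remains, so $T'$ is strict and we take $T''=T'$.

\emph{Step 2: the middle degrees for $n=2m+1$.} Now $k=m+1$ and $T'^{-m}=A$. By the last paragraph, $(\partial,\phi'):T'^{-m-1}\to A\oplus A^*$ is injective. Its image is the second set in \eqref{eq:Lambda}, so we identify $T'^{-m-1}$ with $\Lambda$. Let $(G,q,r)$ be a generating form, given by Lemma \ref{lem:gen}. Define $T''$ by replacing $\Lambda\to A$ in $T'$ with $q:G\to G^*$. Put $\beta''(x,\xi)=\xi(x)$ on $G\times G^*$, and $\beta''=\beta'$ in the other degrees. This form is nondegenerate.

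Define $j':T'\to T''$ by $r^*$ on $A$, by $(a,rx)\mapsto x$ on $\Lambda$ (where $qx=r^*a$), and by the identity elsewhere. It is well defined because $(q,r)$ is injective, and $j'^*\beta''=\beta'$. Let the differential into $G$ be $j'\partial$. Let the differential out of $G^*$ be the unique map for which $\delta\beta''$ vanishes on $T'^{-m-2}\times G^*$. On $G\times G$ the form $\delta\beta''$ vanishes because $q$ is $\epsilon$-symmetric. Hence $\delta\beta''=0$.

The map $j'$ commutes with the differentials in degrees other than $-m$ by construction. In degree $-m$ this follows by pairing with $T'^{-m-2}$ and using $j'^*\beta''=\beta'$. On $T''$ we have $\partial^2=0$ in degrees $\le-m-2$, and by adjointness in all other degrees. Finally, the sequence
$$0\longrightarrow\Lambda\longrightarrow G\oplus A\xrightarrow{\ (q,-r^*)\ }G^*\longrightarrow0$$
is exact, so $j'$ is a quasi-isomorphism. Let $j$ be the composite $T\to T'\to T''$.

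\emph{Step 3: reversing the map.} The induced map $T/TM\to T''/TM$ is a homotopy equivalence. Choose a homotopy inverse $g$, with $jg=1+\partial h+h\partial$ on $T''/TM$. In degree $-1$ this reads $jg=1+\partial h$, so $g$ commutes with the differentials into $TM$. Extend $g$ by the identity and $h$ by zero on $TM$. Then $jg$ is homotopic to the identity of $T''$, and $g^*\beta=(jg)^*\beta''$ is cohomologous to $\beta''$. \epf

\section{The $\LWX$ algebroid associated to a shifted symplectic algebroid}

\subsection{Existence}

For a form $C$ on $M$ and a vector field $Q$ of degree 1, put $C_k=\iota_Q^kC/k!$. Let $\widehat C$ be the sum of those $C_k$ that have form degree at least 2. For example, $\widehat H=H_0+\dots+H_n$. If $Q^2$ kills $\CM$, then $[L_Q,\iota_Q]=\iota_{[Q,Q]}$ kills all $C_k$. Commuting $d$ past $\iota_Q^{k+1}$ then gives
\begin{equation}\label{eq:descent}
dC_{k+1}+L_QC_k=(dC)_{k+1}.
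\end{equation}

\begin{pro}\label{pro:twisted}
Let $(\cM,\omega)$ be a P-manifold of degree $n$ and let $H\in\Omega^{n+2}(M)$ be closed. The equation
\begin{equation}\label{eq:Q}
\iota_Q\omega+H_{n+1}=d\Theta
\end{equation}
defines a bijection between the solutions $\Theta$ of \eqref{eq:master} and the homological vector fields $Q$ with $d_Q(\omega+\widehat H)=0$.
\end{pro}
\pf The 1-form $H_{n+1}$ is an $\cA$-linear combination of forms $df$ with $f\in\CM$. So the vector field $Y$ with $\iota_Y\omega=H_{n+1}$ kills $\cA^{<n}$, and \eqref{eq:Q} says $Q=X_\Theta-Y$. The forms $H_k$ depend only on the restriction of $Q$ to $\CM$, which is $\{\Theta,\cdot\}$. Hence every $\Theta\in\cA^{n+1}$ determines a unique $Q$, and $H_{n+2}=\rho^*H$.

If \eqref{eq:master} holds, then $Q^2f=\{\rho^*H,f\}=0$ for $f\in\CM$. So \eqref{eq:descent} is available on both sides of the claimed bijection. It gives
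$$d_Q(\omega+\widehat H)=-d(\iota_Q\omega+H_{n+1}).$$
By \eqref{eq:euler}, this vanishes exactly when \eqref{eq:Q} holds for some $\Theta$, which is then unique. In that case \eqref{eq:descent} also gives $\iota_QdH_{n+1}=(n+1)dH_{n+2}$. Since $Y\Theta=\iota_{X_\Theta}H_{n+1}=(n+2)H_{n+2}$, we have $\iota_Q^2\omega=\{\Theta,\Theta\}-2(n+2)H_{n+2}$. Therefore
$$\iota_{[Q,Q]}\omega=2\iota_Qd\iota_Q\omega-d\iota_Q^2\omega=d\big(2\rho^*H-\{\Theta,\Theta\}\big).$$
So $Q^2=0$ is equivalent to \eqref{eq:master}. \epf

By Theorem \ref{thm:equiv} and Proposition \ref{pro:twisted}, we may regard an $H$-twisted $\LWX$ $(n-1)$-algebroid as an $n$-shifted symplectic algebroid $(\cM,\omega+\widehat H)$ with $\omega$ symplectic.

\begin{thm}\label{thm:main}
Let $n\ge2$, let $(\cL,\varpi)$ be an $n$-shifted symplectic algebroid over $M$, and let $H\in\Omega^{n+2}(M)$ be closed. Then $(\cL,\varpi)$ is equivalent to an $H$-twisted $\LWX$ $(n-1)$-algebroid if and only if both of the following hold:
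\begin{itemize}
\item[\rm(1)] $[H]=[\varpi_{n+2}]$ in $H^{n+2}(M,\R)$;
\item[\rm(2)] $n$ is even, or $n$ is odd and $\kappa(\cL,\varpi)=0$.
\end{itemize}
In particular, $(\cL,\varpi)$ is equivalent to a QP-manifold of degree $n$ if and only if $[\varpi_{n+2}]=0$ and {\rm(2)} holds.
\end{thm}

The following three lemmas lift Proposition \ref{pro:strict} from complexes to NQ-manifolds.

\begin{lem}\label{lem:closure}
Let $\gamma\in\Omega^{\ge2}$ be homogeneous for the total degree and have no component in $\Omega^{\bullet,0}$. Suppose that $d_Q\gamma$ is a 2-form. Then $\gamma=\gamma'+d_Q\zeta$, where $\gamma'$ is a $d$-closed 2-form and $\zeta\in\cI\,\Omega^{\ge2}$.
\end{lem}
\pf The component $\gamma_p$ of highest form degree is $d$-closed. If $p\ge3$, write $\gamma_p=d\zeta$ by \eqref{eq:euler}, subtract $d_Q\zeta$ from $\gamma$, and repeat. \epf

A {\bf disc} is an NQ-manifold $\cK$ over a point whose function algebra is freely generated by finitely many elements $\tilde u_s$ of positive degree and the elements $Q\tilde u_s$. Its tangent complex is acyclic. A morphism $\cL\to\cK$ is an arbitrary choice of functions $u_s$ on $\cL$ of the same degrees as the $\tilde u_s$.

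\begin{lem}\label{lem:retract}
Let $\cN$ be an NQ-manifold and let $T'\subset T_\cN$ be an anchored subcomplex with acyclic quotient. Then there are an NQ-manifold $\cL$ and morphisms $i:\cL\to\cN$ and $p:\cN\to\cL$ with $pi=\id$, such that $i$ identifies $T_\cL$ with $T'$, and $i^*$, $p^*$ are mutually inverse on $H(\Omega^{\ge2},d_Q)$. Any given morphism to $\cN$ whose tangent map is an isomorphism onto $T'$ can be taken as $i$.
\end{lem}
\pf The annihilator of $T'$ in $\cI/\cI^2$ is acyclic. Write it as $U\oplus QU$, and choose a complementary subcomplex $Y$. Choose an identification $\cA\cong\Sym(\cI/\cI^2)$. Let $Z$ be the $\CM$-linear derivation of degree $-1$ that sends the generator $Qu\in QU$ to $u$ and kills $U\oplus Y$. It kills $\cA^1$. So $N=[Q,Z]$ is a $\CM$-linear derivation of degree 0 commuting with $Q$.

On $\cI/\cI^2$ the derivation $N$ induces the projection onto $U\oplus QU$. Thus it is diagonalizable on $\cI^r/\cI^{r+1}$, with eigenvalues in $\{0,\dots,r\}$. The generalized eigenspaces of $N$ therefore give an algebra grading $\cA=\bigoplus_{\nu\ge0}\cA_{(\nu)}$ preserved by $Q$. We can lift $Y$ to $\cA_{(0)}$ and $U\oplus QU$ to $\cA_{(1)}$. Hence $\cA_{(0)}\cong\Sym Y$ is the function algebra of an NQ-manifold $\cL$. Let $p^*$ be the inclusion of $\cA_{(0)}$ and $i^*$ the projection onto it.

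The grading extends to forms, and its zero part is $\Omega(\cL)$. On the positive part of $\Omega^{\ge2}$, the operator $L_N=[d_Q,L_Z]$ is invertible and induces zero in cohomology. So the positive part is acyclic.

Finally, let $i_0$ be a given morphism as in the statement, and put $\cJ=\ker i_0^*$. Since $i_0^*$ is surjective, we can choose the lifts of $U$ in $\cJ$. Then $Z\cA\subset\cJ$, so $\cA_{(>0)}\subset N\cA\subset\cJ$. Thus $i_0$ factors through $i$ by a morphism that is invertible on tangent complexes, and hence invertible. \epf

\begin{lem}\label{lem:transfer}
{\rm(a)} Every quasi-isomorphism of anchored complexes $g:T'\to T_\cL$ is the tangent map of a morphism of NQ-manifolds $\cL'\to\cL$.

{\rm(b)} For every quasi-isomorphism $F:\cL'\to\cL$ there is a quasi-isomorphism $F':\cL\to\cL'$ such that $F'^*F^*=\id$ on $H(\Omega^{\ge2}(\cL),d_Q)$.
\end{lem}
\pf (a) Finitely many homogeneous sections $u_s$ span the dual of $T'/TM$. They define an injective chain map $u:T'/TM\to M\times T_\cK$ for a disc $\cK$. So $(g,u)$ embeds $T'$ in $T_{\cL\times\cK}$ with acyclic quotient. Apply Lemma \ref{lem:retract} and compose $i$ with the projection to $\cL$.

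(b) Take $T'=T_{\cL'}$ and lift the $u_s$ to functions on $\cL'$. Apply Lemma \ref{lem:retract} with $i=(F,u):\cL'\to\cL\times\cK$, and let $F'$ be the restriction of $p$ to $\cL\times\{0\}$. \epf

\noindent{\bf Proof of Theorem \ref{thm:main}.} The top component of $\omega+\widehat H$ is $H$. Its 2-form component $\omega+H_n$ has the same linear part as $\omega$, which is strict. So (1) and (2) are necessary, the latter by Lemma \ref{lem:inv}.

Assume (1) and (2). Apply Proposition \ref{pro:strict} to $T_\cL$, and realize the resulting map $g$ by Lemma \ref{lem:transfer}(a). We get a quasi-isomorphism $F:\cM\to\cL$ such that the linear part of $F^*\varpi_2$ is cohomologous to a strict form $\beta''$. Lifting a primitive of the difference, we find $\eta\in\Omega^{2,n-1}(\cM)$ such that $F^*\varpi_2+L_Q\eta$ has linear part $\beta''$. Choose $C\in\Omega^{n+1}(M)$ with $H=\varpi_{n+2}+dC$, and put
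$$\varpi'=F^*\varpi+d_Q(\eta+C).$$
Since $n\ge2$, the top component of $\varpi'$ is $H$ and the linear part of $\varpi'_2$ is $\beta''$.

By \eqref{eq:descent}, $d_Q(\varpi'-\widehat H)=dH_{n+1}$ is a 2-form. Lemma \ref{lem:closure} gives $\varpi'=\omega+\widehat H+d_Q\zeta$, where $\omega$ is a closed 2-form. Both $\zeta$ and $H_n$ lie in $\cI\,\Omega$, so the linear part of $\omega$ is $\beta''$. Thus $\omega$ is symplectic. Proposition \ref{pro:twisted} and Theorem \ref{thm:equiv} now give the required $\LWX$ algebroid. \epf

\subsection{Realization of the Maslov class}

\begin{thm}\label{thm:real}
Let $n\ge3$ be odd. Every element of $H^{n+2}(M,\R)\times\mathsf L_n(M)$ is the pair of invariants $([\varpi_{n+2}],\kappa)$ of an $n$-shifted symplectic algebroid over $M$.
\end{thm}
\pf Let $n=2m+1$, and let $H$ and $(A,\Lambda)$ be representatives. After adding a trivial pair we may assume $A=M\times\R^N$. Put
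$$\cL=A[m]\oplus\Lambda[m+1]\oplus T^*[n]M .$$
Let $a^s$ be the fibre coordinates of $A[m]$. Let $b^s$ and $c_s$ be the components of the inclusion $\Lambda\to A\oplus A^*$, viewed as linear functions of degree $m+1$ on $\Lambda[m+1]$. Put $Qa^s=b^s$, and let $Q$ kill all functions on $\Lambda[m+1]$.

For $\omega_0=\sum dc_s\,da^s$ we have $L_Q\omega_0=\pm\sum dc_s\,db^s$. This form vanishes on the fibres of $\Lambda[m+1]\to M$. Indeed, in fibre coordinates $y^\mu$ its coefficient matrix is $\epsilon$-symmetric because $\Lambda$ is isotropic, whereas $dy^\mu dy^\nu=-\epsilon\,dy^\nu dy^\mu$. So \eqref{eq:euler} gives $L_Q\omega_0=d\sigma$ with $\sigma=\sum\sigma_i\,dx^i$, where the $\sigma_i$ are fibrewise quadratic functions on $\Lambda[m+1]$.

Let $\vartheta=\sum p_i\,dx^i$ be the Liouville form of $T^*[n]M$. Define $Q$ on the $p_i$ by $L_Q\vartheta=\sigma$, that is, $Qp_i=\sigma_i$. Then $Q^2=0$, and $\omega=\omega_0+d\vartheta$ is closed under both $d$ and $L_Q$. So is $H$, because $Q$ kills $\CM$.

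The tangent complex is the orthogonal sum of the strict complex $T^*M[n]\oplus TM$ and the complex $\Lambda\to A$. The latter is a Poincar\'e complex because $\Lambda$ is Lagrangian. Formula \eqref{eq:Lambda} returns $\Lambda$ up to the sign of its $A^*$-component. Hence one of $H+\omega$ and $H-\omega$ has the required invariants. \epf

\begin{ex}\label{ex:circle}
Let $n=3$ and $M=\R/2\pi\mathbb Z$. Take coordinates $t,a,y,p$ of degrees $0,1,2,3$, and put
$$Q=y\sin t\,\frac{\partial}{\partial a}+\frac{y^2}2\frac{\partial}{\partial p},\qquad \omega=d(y\cos t)\,da+dp\,dt .$$
Then $L_Q\omega=y\,dy\,dt-y\,dy\,dt=0$. The form is nondegenerate up to homotopy because $\sin t$ and $\cos t$ have no common zero. The loop $\Lambda_t=\R(\sin t,\cos t)$ has Maslov index $\pm2$ in $\mathsf L_3(S^1)\cong\mathbb Z$. So this 3-shifted symplectic algebroid is not equivalent to any $\LWX$ 2-algebroid, although $\omega$ is strictly closed and strictly $Q$-invariant.
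\end{ex}

\subsection{Uniqueness}

Two operations on a twisted QP-manifold $(\cM,\omega,Q,H)$ preserve its equivalence class.

First, let $C\in\Omega^{n+1}(M)$. By \eqref{eq:descent}, $d_Q\widehat C=\widehat{dC}-dC_n$. Since $C_n\in\cI^n\Omega$, the form $\omega_C=\omega-dC_n$ is symplectic. So $\cM_C=(\cM,\omega_C,Q,H+dC)$ is a twisted QP-manifold equivalent to $\cM$. We call it the {\bf twist} of $\cM$ by $C$.

Second, let $\cK$ be a disc with generators $\tilde u_s,\tilde v_s,Q\tilde u_s,Q\tilde v_s$, where the degrees of $\tilde u_s$ and $\tilde v_s$ add up to $n-1$. The form $\omega_\cK=L_Qd\big(\sum\tilde u_s\,d\tilde v_s\big)$ is symplectic and lies in $d_Q\Omega^{\ge2}$. We call $\cK$ a {\bf symplectic disc}. The product $\cM\times\cK$ is a twisted QP-manifold equivalent to $\cM$.

\begin{thm}\label{thm:unique}
Let $\cM$ and $\cM'$ be QP-manifolds of degree $n$ over $M$, twisted by $H$ and $H'$. They are equivalent as shifted symplectic algebroids if and only if there are a form $C\in\Omega^{n+1}(M)$ with $H=H'+dC$, a symplectic disc $\cK$, and a quasi-isomorphism
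$$F_1:\cM\longrightarrow\cM'_C\times\cK\qquad\text{with}\qquad F_1^*(\omega'_C+\omega_\cK)=\omega .$$
\end{thm}
\pf Morphisms of NQ-manifolds over $M$ preserve the forms $\widehat H$ and $\widehat C$. So the condition is sufficient.

Conversely, let $F:\cM\to\cM'$ be a quasi-isomorphism with $\omega+\widehat H-F^*(\omega'+\widehat{H'})=d_Q\eta$. Let $C$ be the component of $\eta$ in $\Omega^{n+1,0}$. Then $H=H'+dC$ and $\omega-F^*\omega'_C=d_Q(\eta-\widehat C)$. Lemma \ref{lem:closure}, applied to $\eta-\widehat C$, and \eqref{eq:euler} give
$$\omega-F^*\omega'_C=L_Qd\alpha,\qquad \alpha\in\Omega^{1,n-1}\cap\cI\,\Omega .$$
Write $\alpha$ as a finite sum $\sum u_s\,dv_s+\sum w_i\,df_i$, where $u_s,v_s$ are homogeneous of positive degree, $w_i\in\cA^{n-1}$ and $f_i\in\CM$. The functions $u_s,v_s$ define a morphism to a symplectic disc $\cK$. Put $\cM''=\cM'_C\times\cK$, with symplectic form $\omega''$. The quasi-isomorphism $F_0=(F,u,v):\cM\to\cM''$ satisfies
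$$\omega-F_0^*\omega''=L_Qd\Big(\sum w_i\,df_i\Big).$$

To remove this term, work on $\cM\times\cM''$. Take the $w_i$ from the first factor and the $f_i$ from the second, and put
$$\tilde\alpha=\sum w_i\,df_i,\qquad Z=\sum w_iX_{f_i},\qquad N=[Q,Z].$$
The vector field $Z$ kills all functions on the first factor and all functions of degree $\le1$. So $N$ kills the $w_i$ and all functions of degree 0, and $L_N\tilde\alpha=0$. Moreover $N$ commutes with $Q$ and lowers the degree in the second factor by at least $n-1$. Hence $e^{tN}$ is a well-defined automorphism commuting with $Q$.

By \eqref{eq:Q}, $L_Q\omega''=dH_{n+1}$. This form involves only functions of degree $\le1$, so $L_Z$ kills it. Since $\iota_Z\omega''=\pm\tilde\alpha$, we get $L_N\omega''=L_QL_Z\omega''=\pm L_Qd\tilde\alpha$. After changing the sign of $Z$ if necessary,
$$e^{L_N}\omega''=\omega''+L_Qd\tilde\alpha .$$
Define $F_1$ by $F_1^*=(\id,F_0)^*\circ e^{N}\circ\mathrm{pr}_2^*$. It is a morphism of NQ-manifolds over $M$, and $F_1^*\omega''=\omega$.

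The tangent map of $F_1$ preserves strict forms, so its adjoint is a chain map and a left inverse. It is therefore injective on the cohomology of each fibre. The cohomology spaces of source and target have equal dimensions because $F_0$ is a quasi-isomorphism. So $F_1$ is a quasi-isomorphism. \epf

\begin{rmk}
By Theorems \ref{thm:equiv}, \ref{thm:main} and \ref{thm:unique}, twisted $\LWX$ $(n-1)$-algebroids modulo the relation of Theorem \ref{thm:unique} correspond bijectively to the equivalence classes of all $n$-shifted symplectic algebroids when $n$ is even, and of those with $\kappa=0$ when $n$ is odd. For $n=2$ the only symplectic disc is a point, and $F_1$ is an isomorphism by a rank count. We then recover the smooth case of the classification in \cite{PS}, at the level of equivalence classes.
\end{rmk}

\end{document}
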